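\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2(\ZZ)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\pt}[1]{\par\smallskip\noindent\underline{\bf #1.:}\ }
\newcommand{\algo}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\par\medskip}

\begin{document}
\title{The complexity of finding the Veech group of an origami}
\author{Claude}
\date{Autonomous unpublished manuscript}
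\subjclass[2020]{14H30, 32G15, 68Q17, 68Q25}
\keywords{Origami, Veech groups, Teichm\"uller curves, computational complexity}

\begin{abstract}
Let an origami have $d$ squares, genus $g$ and a Veech group of index $N$ in $\SL$. We find this group deterministically in time $O(d+Ng^{3/2}\sqrt{\log 2g}\,\log d)$. For fixed $g$ this is optimal up to the factor $\log d$. For unbounded $g$ we show that the genus and the number of cusps of the Veech curve are \#P-hard to compute, and that the index is at least as hard as graph isomorphism. If vertices may be marked, the strong exponential time hypothesis implies that the exponent $1$ of $N$ is optimal even for computing the genus of the curve alone.
\end{abstract}
\maketitle

\section{Origamis and their Veech curves}\label{intro}

An origami $O$ is a closed connected surface built from $d$ unit squares. It is given by two permutations $x$ and $y$, which name the right and the upper neighbour of each square. Its Veech group $\Gamma(O)$ has finite index in $\SL$ (\cite{gj}), and the \emph{Veech curve} $\HH/\Gamma(O)$ parametrizes a Teichm\"uller curve. We write $g$ for the genus of $O$ and $N$ for the index of $\Gamma(O)$.

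Schmith\"usen \cite{s} described $\Gamma(O)$ as the image of a stabilizer in $\Aut^+(F_2)$. From this she derived an algorithm for generators and coset representatives, and for the genus and the cusps of the Veech curve. It compares each new coset with all earlier ones, so it makes on the order of $N^2$ membership tests. Later implementations (\cite{sd}, \cite{gap}) list the $\SL$-orbit of $O$ by means of a normal form for $(x,y)$. Trying each square as base point gives such a form, at a cost of order $d^2$ per coset. Two pairs of permutations can be compared in time $O(d^2/\log d)$ (\cite{bmp}), and maps of fixed genus can be compared in linear time (\cite{kmnz}). But any method that writes down the permutations spends at least $Nd$ steps. There are also algorithms for general translation surfaces (\cite{mu}, \cite{ess}), for which we know of no bounds in terms of $N$ and $d$.

In this article we lower the cost per coset to $O(g^{3/2}\sqrt{\log 2g}\,\log d)$, without using randomness (Theorem \ref{upper}). Since $g\le d$, this improves on $d^2$ in every genus. In a fixed genus the total time is $O(d+N\log d)$, while input and output already have sizes $d$ and $N$. We then ask whether the index, the genus or the number of cusps can be found without listing the cosets. Under standard hypotheses the last two cannot be found in time polynomial in $d$, nor in time $N^{o(1)}d^{O(1)}$. For origamis with marked vertices not even $N^{1-\varepsilon}d^{O(1)}$ is possible (Theorem \ref{lower}). We know of no earlier hardness results for these problems.

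\medskip\noindent{\bf Sources of the ideas:}
Cylinder diagrams are a standard tool (\cite{kz}) and were used to study orbits in genus $2$ in \cite{hl}. Section \ref{exchange} implements Zorich's acceleration \cite{z} of Rauzy induction. Polynomial algorithms of this kind are due to Agol, Hass and Thurston \cite{aht} and to Erickson and Nayyeri \cite{en}. We follow the potential argument of the latter, and make their quadratic dependence on the number of intervals nearly linear. Section \ref{recognize} is a baby-step giant-step search (compare \cite{r}). The use of point pushing in Section \ref{pillow} goes back to Diaz, Donagi and Harbater \cite{ddh} and Asada \cite{as}, and was applied to Veech groups by Ellenberg and McReynolds \cite{em}. Splitting a formula into a bounded number of groups, as in Section \ref{exptime}, is a familiar device (compare \cite{pw}).

\section{Veech groups and cylinder diagrams}\label{diagrams}

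We allow some vertices of the origami to be marked. A vertex is \emph{special} if it is marked or has cone angle greater than $2\pi$. Let
\[S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]

\begin{thm}\label{upper}
Let $O$ be a marked origami of genus $g$ with $d\ge2$ squares and $s$ special vertices, and put $k=\max(1,2g-2+s)$. A deterministic algorithm finds the action of $S$ and $T$ on the $N$ cosets of $\Gamma(O)$, coset representatives, generators of $\Gamma(O)$, and the genus and number of cusps of $\HH/\Gamma(O)$ in time
\[O\big(d+N\,k^{3/2}\sqrt{\log 2k}\,\log d\big).\]
If no vertex is marked, then $k\le 4g$.
\end{thm}

We count an operation on pointers, counters or integers of $O(\log d)$ bits as one step. The representatives are returned as a tree with edges labelled $S$ and $T$, and each generator as $B^{-1}SA$ or $B^{-1}TA$ with pointers to representatives $A$ and $B$. This section sets up the data on which the algorithm works. The theorem is proved in Section \ref{algorithm}.

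\subsection{Marked origamis and their diagrams}

A \emph{marked origami} is an origami with a possibly empty set of marked vertices. Its affine maps are required to preserve the orientation, the set of all vertices and the set of marked vertices. Their derivatives form $\Gamma(O)$. Without marks this is the definition of \cite{s}. In the coordinates of a developing map which sends the vertices to $\ZZ^2$, every affine map has the form
\begin{equation}\label{affine}
z\mapsto Az+b\qquad\text{with } A\in\SL,\ b\in\ZZ^2
\end{equation}
(\cite[Section 2.1]{s}). Composing the charts of $O$ with $A\in\SL$ gives a marked origami $A\cdot O$ with the same $d$, $g$ and $s$. An affine map of $O$ with derivative $A$ is the same thing as an isomorphism $A\cdot O\to O$. So $\Gamma(O)$ is the stabilizer of the isomorphism class of $O$, and the orbit consists of $N$ classes.

If there is no special vertex, then $O$ is a torus whose translations permute the vertices transitively. Marking one vertex then leaves $\Gamma(O)$ unchanged. We may therefore assume $s\ge1$. A \emph{saddle connection} is a straight segment between special vertices with no special vertex in its interior. The cone angles at the special vertices add up to $2\pi(2g-2+s)$, so there are exactly $k$ horizontal saddle connections, and $k\le d$. If $g\ge 2$ and nothing is marked, then $s\le 2g-2$, which gives the last sentence of Theorem \ref{upper}. We orient the horizontal saddle connections from left to right. They cut $O$ into at most $k$ cylinders.

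\begin{defn}
A \emph{diagram} of $O$ lists these cylinders, each written as $\RR/w\ZZ\times[0,h]$ with the vertices at integer points. For the bottom and for the top of each cylinder it lists the saddle connections in cyclic order, with the positions of their initial points. It also records which initial points are marked.
\end{defn}

A diagram consists of $O(k)$ integers of size at most $d$. It is obtained from $x$, $y$ and the marks in time $O(d)$: the cycles of the commutator give the vertices and their angles, and one then follows the rows of squares.

\subsection{When do two diagrams describe the same origami?}

Let $Z$ be the set of horizontal saddle connections, and let $C(e)$ be the cylinder above $e\in Z$. We define three maps $Z\to Z$:
\begin{itemize}
\item $\sigma(e)$ is the successor of $e$ on the bottom of $C(e)$.
\item $\sigma'(e)$ is the successor of $e$ on the top of the cylinder below $e$.
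\item The column of squares of $C(e)$ that stands on the first unit segment of $e$ ends in a unit segment on the top of $C(e)$. We let $\rho(e)$ be the saddle connection containing that segment.
\end{itemize}
The \emph{label} of $e$ consists of the length of $e$, the height of $C(e)$, the position of that segment within $\rho(e)$, and one bit saying whether the initial point of $e$ is marked. All of this is read off from a diagram in time $O(k)$.

Starting from $e$, number the elements of $Z$ by breadth-first search, applying $\sigma,\sigma',\rho$ in this order. Let $\code(O,e)$ be the table of the three maps and of the labels in this numbering. It has $O(k\log d)$ bits.

\begin{lem}\label{code}\hspace*{\fill}
\begin{enumerate}
\item The search reaches all of $Z$.
\item $\code(O,e)=\code(O',e')$ if and only if some isomorphism $O\to O'$ sends $e$ to $e'$.
\end{enumerate}
\end{lem}

\begin{proof}\hspace*{\fill}
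\pt{1} If $e'$ is reached, so are the whole bottom and the whole top of $C(e')$. Hence the squares of these cylinders $C(e')$ form a set closed under $x$ and $y$, which must be the set of all squares. Every element of $Z$ lies on the bottom of a cylinder.
\pt{2} Maps and labels are preserved by isomorphisms. Conversely, they determine the origami. The cylinders are the cycles of $\sigma$, and the labels give their dimensions. The map $\rho$ and the labels place one saddle connection on the top of each cylinder. Then $\sigma'$ and the lengths place all the others. Finally, every marked vertex is an initial point.
\end{proof}

\section{The algorithm}\label{algorithm}

We run through the orbit of $O$ using diagrams only. There are four parts. In \ref{exchange} we find the cycles of an interval exchange. In \ref{rotate} we use this to apply $S$ to a diagram. In \ref{recognize} we decide whether an origami has been met before, and in \ref{final} we put the parts together.

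\subsection{The cycles of an interval exchange}\label{exchange}

Let $I_L=\{0,\dots,L-1\}$. An \emph{exchange with $r$ pieces} consists of a permutation $f$ of $I_L$, a weight $\tau:I_L\to\ZZ_{>0}$, and a partition of $I_L$ into $r$ intervals $D_\alpha$. On each $D_\alpha$ the map $f$ is a translation and $\tau$ has a constant value $\tau_\alpha$. We put $E_\alpha=f(D_\alpha)$ and $\lambda_\alpha=|D_\alpha|$, and we assume $\sum_i\tau(i)\le d$.

\algo{{\bf Algorithm for shrinking an exchange:}\\[.15cm]
{\em Given:} An exchange on $I_L$.\\[.15cm]
While $L>0$, let $D_\alpha$ and $E_\beta$ be the intervals containing $L-1$, and perform the step which applies. It lowers $L$ by $\min(\lambda_\alpha,\lambda_\beta)$.
\begin{enumerate}
\item $\alpha=\beta$: Output the \emph{band} $D_\alpha$ with the number $\tau_\alpha$, and delete this piece.
\item $\alpha\ne\beta$, $\lambda_\alpha=\lambda_\beta$: Replace both pieces by one with domain $D_\beta$, image $E_\alpha$ and weight $\tau_\alpha+\tau_\beta$.
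\item $\lambda_\alpha>\lambda_\beta$: Take the last $\lambda_\beta$ points away from $D_\alpha$ and from $E_\alpha$. Those taken from $E_\alpha$ form the new $E_\beta$. Add $\tau_\alpha$ to $\tau_\beta$.
\item $\lambda_\alpha<\lambda_\beta$: Take the last $\lambda_\alpha$ points away from $E_\beta$ and from $D_\beta$. Those taken from $D_\beta$ form the new $D_\alpha$. Add $\tau_\beta$ to $\tau_\alpha$.
\end{enumerate}
{\em Result:} At most $r$ bands.}

Each step preserves the following properties. The current map is the first return map of the original $f$ to the current $I_L$. The current weight is the sum of the original weights up to the return. Until it returns, a current piece is translated as a whole and lies at each time inside one original piece. It follows that the union of the bands contains exactly one point of each cycle of $f$, and that the number output with a band is the total weight of each cycle through it.

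\begin{lem}\label{iet}\hspace*{\fill}
\begin{enumerate}
\item The algorithm can be carried out in time $O(r\log 2r\,\log d)$.
\item Within the same bound one can find the first return map of $f$ to a given set $Q$ of $O(r)$ points, together with the sums of the weights up to the return.
\end{enumerate}
\end{lem}

\begin{proof}\hspace*{\fill}
\pt{1} There are at most $r$ steps of types (1) and (2). Call a maximal sequence of steps of type (3), or of type (4), a \emph{phase}. Throughout a phase the same piece is shortened. We call it the winner.

In a phase of type (3), each step rotates the list of the intervals $E_\beta$ to the right of $E_\alpha$, by moving the last one to the front. Let $\Lambda$ be their total length. The phase begins with $q=\lceil\lambda_\alpha/\Lambda\rceil-1$ full turns. These lower $\lambda_\alpha$ by $q\Lambda$ and add $q\tau_\alpha$ to every weight in the list. Then comes the longest final part of the list whose length is less than the remaining $\lambda_\alpha$. It moves to the front, its weights increase by $\tau_\alpha$, and its length is subtracted from $\lambda_\alpha$.

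We store the orders of the $D_\alpha$ and of the $E_\alpha$ in two balanced trees, with sums of lengths and deferred additions of weights at the nodes. Each piece has a pointer into both trees, and its weight is the sum of two entries, one in each tree. Searching by length, splitting, joining and adding to a range take time $O(\log 2r)$ (see \cite{t}). So a phase of type (3) takes time $O(\log 2r)$. The same holds for type (4) by symmetry, and for steps (1) and (2).

It remains to count the phases. The potential $\Phi=\sum_\alpha\log_2\lambda_\alpha$ lies between $0$ and $r\log_2d$ and never increases. Consider phases $0,\dots,m$ with no step (1) or (2) between them. Let $u_j$ and $v_j$ be the lengths of the winner before and after phase $j$. For $j\ge1$, phase $j$ starts by subtracting $v_{j-1}$ from its winner. Hence
\[u_j\ge v_j+v_{j-1}\ge2\sqrt{v_jv_{j-1}},\]
and during these phases $\Phi$ drops by at least
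\[\sum_{j=1}^m\Big(1+\tfrac12\log_2\frac{v_{j-1}}{v_j}\Big)\ge m-\tfrac12\log_2d.\]
There are at most $r$ maximal sequences of this kind, so there are $O(r\log d)$ phases.

\pt{2} Subdivide so that every point of $Q\cup f^{-1}(Q)$ is a piece. Renumber the points so that $Q$ comes first and the others keep their order. This gives an exchange with $O(r)$ pieces in which $Q=I_{|Q|}$ is a union of intervals of either partition. On the surviving points both partitions only become finer. A step (1) or (2) removes one interval, and a phase removes a proper part of one interval. So the algorithm passes through $L=|Q|$, and we stop it there.
\end{proof}

\subsection{The action of $S$ and $T$ on diagrams}\label{rotate}

\begin{prop}\label{step}
From a diagram of $O$ one can compute diagrams of $T\cdot O$ and $S\cdot O$ in time $O(k\log 2k\,\log d)$.
\end{prop}

\begin{proof}
For $T$, add the height of each cylinder to the positions on its top, modulo the circumference. For $S$ we must find the vertical cylinders of $O$ and their gluing.

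Number the unit segments of the horizontal saddle connections by $I_L$, one saddle connection after the other and from left to right. The column of squares standing on segment $i$ crosses a cylinder of some height $\tau(i)$ and ends in a segment $f(i)$. Cut the bottom of each cylinder at its special vertices and below the special vertices of its top. This makes $(f,\tau)$ an exchange with at most $2k$ pieces and total weight $d$. The rectangle above a piece has special vertices only on its vertical sides. Therefore each band $B$ sweeps out an open vertical cylinder of width $|B|$ without special vertices. Its circumference is the number output with $B$. Every square lies in exactly one of these cylinders.

At the start, each end point of an interval $D_\alpha$ or $E_\alpha$, regarded as a segment on $O$, lies on a closed vertical saddle connection. This remains true, since each new end point is an old one or arises from an old one by moving vertically. So our cylinders are bounded by saddle connections. They are thus the cylinders of $S\cdot O$.

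Let $Q$ consist of the first and last unit segments of all bands and of all horizontal saddle connections, and apply Lemma \ref{iet}(2). The special vertices on the left side of the cylinder of $B$ correspond to the first segments of saddle connections in the cycle of $\min B$. Those on the right side correspond to the last segments of saddle connections in the cycle of $\max B$. Following the first return map, we get their order, their marks and their heights above $B$. Finally, the vertical saddle connection which rises into $C(e)$ from the initial point of $e$ has the first segment of $e$ on its right and the last segment of $\sigma^{-1}(e)$ on its left. Every vertical saddle connection arises from exactly one $e$, so this gives the gluing. Apart from Lemma \ref{iet}, the work is that of sorting and scanning lists of length $O(k)$.
\end{proof}

\begin{ex}
Take the $L$-shaped origami with a bottom row of $n\ge2$ squares and a left column of $m\ge2$ squares. Here $k=3$, and the pieces are $\{0\}$, $\{1,\dots,n-1\}$, $\{n\}$, with weights $1$, $1$, $m-1$. The map $f$ swaps $0$ and $n$ and fixes the rest. One step (2) and two steps (1) give a band of width $n-1$ and circumference $1$, and a band of width $1$ and circumference $m$.
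\end{ex}

\subsection{Decide whether an origami has been met before}\label{recognize}

Using the codes of all $e\in Z$ would take time at least $k^2$. We divide this work between storing and searching. Put $t=\min(k,\lceil\sqrt{k\log 2k}\,\rceil)$, and let $U(e)$ consist of the first $t$ elements found by the breadth-first search from $e$.

We need a set $R\subseteq Z$ that meets every $U(e)$. Given any family of sets $U(e)$, some element lies in at least the fraction $t/k$ of them. So if we repeatedly choose an element lying in the most sets not yet met, we obtain $R$ with $|R|\le1+(k/t)\ln k$. This takes time $O(kt)$ if the elements are kept in buckets according to their counts.

\algo{{\bf Algorithm for storing and recognizing origamis:}\\[.15cm]
Keep the codes as bit strings in a binary trie.\\[.15cm]
{\em To store $O'$:} Compute $R$. Insert $\code(O',e)$ for all $e\in R$, each with a pointer to $O'$.\\[.15cm]
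{\em To search for $O''$:} Choose any $e_0$. Look up $\code(O'',e)$ for all $e\in U(e_0)$.\\[.15cm]
{\em Result:} A stored origami isomorphic to $O''$, if there is one.}

\begin{prop}\label{dictionary}
The result is correct, and both operations take time $O(k^{3/2}\sqrt{\log 2k}\,\log d)$.
\end{prop}

\begin{proof}
Equal codes imply isomorphism by Lemma \ref{code}. Conversely, let $\varphi:O''\to O'$ be an isomorphism onto a stored origami. Then $\varphi(U(e_0))=U(\varphi(e_0))$ meets the set $R$ of $O'$, so one of the codes is found. Each operation treats $O(\sqrt{k\log 2k})$ codes, at a cost of $O(k\log d)$ each.
\end{proof}

\subsection{Cosets, generators and the Veech curve}\label{final}\hspace*{\fill}

\algo{{\bf Algorithm for finding $\Gamma(O)$:}\\[.15cm]
{\em Given:} A marked origami $O$.\\[.15cm]
Compute a diagram of $O$. Store it with representative $I$ and put it in a queue.\\
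While the queue is not empty, remove its first entry $O'$, with representative $A$, and do the following for $W=S$ and $W=T$:
\begin{itemize}
\item Compute a diagram of $W\cdot O'$ and search for it.
\item If it is found, with representative $B$, record the generator $B^{-1}WA$.
\item Otherwise store it with representative $WA$ and put it in the queue.
\end{itemize}
{\em Result:} The orbit with the action of $S$ and $T$, representatives and generators.}

\begin{proof}[Proof of Theorem \ref{upper}]
The stored origamis are pairwise non-isomorphic members of the orbit. At the end their classes are permuted by $S$ and $T$, so they are the whole orbit. The recorded elements generate the stabilizer $\Gamma(O)$ by Schreier's lemma. Propositions \ref{step} and \ref{dictionary} are used $O(N)$ times, which gives the stated bound.

Let $\bar N$ be the number of cycles of $S^2=-I$ on the orbit. Let $z_S$, $z_{ST}$, $z_T$ be the numbers of cycles of $S$, $ST$, $T$ on this set of $\bar N$ elements. The Veech curve has $z_T$ cusps, and by the Riemann--Hurwitz formula its genus is $1+(\bar N-z_S-z_{ST}-z_T)/2$. These numbers are found in time $O(N)$.
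\end{proof}

\section{Lower bounds}\label{bounds}

We write $\hat g$ for the genus and $\hat v$ for the number of cusps of the Veech curve. Like $N$, they have only $O(d\log d)$ binary digits, so the size of the output is no obstacle to computing them quickly.

We use two standard hypotheses. The \emph{exponential time hypothesis} (ETH) is equivalent, by \cite{ipz}, to the existence of $\delta>0$ such that 3-SAT with $\mu$ clauses cannot be decided in time $O(2^{\delta\mu})$. The \emph{strong exponential time hypothesis} (SETH, \cite{ip}) says that for each $\varepsilon>0$ there is an $r$ such that $r$-SAT with $\nu$ variables cannot be decided in time $O(2^{(1-\varepsilon)\nu})$. Reductions are polynomial-time Turing reductions.

\begin{thm}\label{lower}
The following holds for origamis without marked vertices, given by their permutations $x$ and $y$.
\begin{enumerate}
\item Computing $\hat g$ is \#P-hard, and so is computing $\hat v$.
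\item Graph isomorphism reduces to computing $N$.
\item Under ETH there is an $\varepsilon>0$ such that neither $\hat g$ nor $\hat v$ can be computed in time $N^{\varepsilon}d^{O(1)}$.
\end{enumerate}
For marked origamis one has in addition:
\begin{enumerate}\setcounter{enumi}{3}
\item Under SETH there is no $\varepsilon>0$ such that $\hat g$ or $\hat v$ can be computed in time $N^{1-\varepsilon}d^{O(1)}$.
\end{enumerate}
\end{thm}

We first construct origamis whose cosets are the images of a subset under a permutation group. Then we show that counting their cusps computes certain moments, and we encode the hard problems in these moments.

\subsection{Origamis from coverings of the pillowcase}\label{pillow}

Let $E_2=\RR^2/2\ZZ^2$ and let $P=E_2/\pm1$, a sphere. We write $p_0,\dots,p_3$ for the four vertices of $E_2$ and also for their images in $P$. The group $\pi=\pi_1(P-\{p_1,p_2,p_3\},p_0)$ is generated by loops $\gamma_1,\gamma_2,\gamma_3$ around $p_1,p_2,p_3$ with product $1$.

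We use the following standard fact (\cite[Section 2]{em}, \cite[Sections 2.2 and 4.2]{fm}). A matrix $A$ in the principal congruence group $\Gamma(2)$ induces a homeomorphism $\bar A$ of $P$ fixing all $p_i$. There is an isotopy from the identity to $\bar A$ that keeps $p_1,p_2,p_3$ fixed. The path of $p_0$ under this isotopy identifies $\Gamma(2)/\pm I$ with $\pi$, and the stabilizers of the three cusps correspond to the groups $\langle\gamma_i\rangle$ up to conjugacy.

Let $a,b,c$ be permutations of a set $V$ of $n$ points with $abc=1$, generating a transitive group $G$. Writing $\fix$ for the number of fixed points, we assume:
\begin{equation}\label{star}
\fix(b)>0,\quad\text{and}\quad n,\ \fix(a^2),\ \fix(b^2),\ \fix(c^2)\ \text{ are pairwise distinct.}
\end{equation}
Let $\Sigma\to P$ be the covering with fibre $V$ over $p_0$ and monodromy $a,b,c$ along $\gamma_1,\gamma_2,\gamma_3$. Lifting the isotopy gives a homeomorphism $\varphi_A$ of $\Sigma$ over $\bar A$. It is isotopic to the identity, fixes all points over $p_1,p_2,p_3$, and permutes $V$ by the monodromy of the path of $p_0$. Choose an unramified point $o\in\Sigma$ over $p_2$. Then $\varphi_A$ is the only lift of $\bar A$ that fixes $o$. In particular $A\mapsto\varphi_A$ is an action of $\Gamma(2)/\pm I$.

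Let $X$ be the normalized fibre product of $\Sigma$ and $E_2$ over $P$. Since $E_2\to P$ is ramified at $p_0$, every loop at $p_0$ lifts to a loop. So $X\to E_2$ also has monodromy group $G$, and $X$ is an origami with $4n$ squares. The double covering $X\to\Sigma$ is ramified at $o$ and at all points of $V$, and we regard these points as vertices of $X$.

\begin{prop}\label{construction}
Let $M\subseteq V$ be nonempty.
\begin{enumerate}
\item The origami $X$ with marked set $M\cup\{o\}$ has Veech group $\{A\in\Gamma(2):\varphi_A(M)=M\}$.
\item Let $G$ be primitive and $|M|$ even. Let $\eta\in H^1(\Sigma-V;\FF_2)$ be a class which is nonzero on a small loop around $v\in V$ exactly if $v\in M$. Then there is an unmarked origami $X_\eta$ with $8n$ squares and Veech group $\{A\in\Gamma(2):\varphi_A^*\eta=\eta\}$.
\item The orbit of $\eta$ has $2^j\,|G\cdot M|$ elements for some $j\ge0$. If $\Sigma$ has genus $0$, it is isomorphic to the orbit $G\cdot M$.
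\end{enumerate}
\end{prop}

\begin{proof}\hspace*{\fill}
\pt{1} By \eqref{affine}, an affine map of the unmarked origami $X$ descends to $E_2$. The four numbers in \eqref{star} count the vertices of angle $2\pi$ over $p_0,\dots,p_3$. So the map on $E_2$ fixes every $p_i$, and it is therefore the linear map of some $A\in\Gamma(2)$. Conversely, $\varphi_A\times A$ is an affine map of $X$ for each $A\in\Gamma(2)$. The coverings $X\to E_2$ and $\Sigma\to P$ have the same deck group, namely the centralizer of $G$. Hence the affine maps of $X$ are the maps $(\psi\varphi_A)\times A$, where $\psi$ is a deck transformation of $\Sigma\to P$. Such a map preserves $M\cup\{o\}$ exactly if $\psi=1$ and $\varphi_A(M)=M$.

\pt{2} As $X\to\Sigma$ is ramified over $V$, the pullback of $\eta$ extends to a class $\tilde\eta\in H^1(X;\FF_2)$. As it is ramified over $o$, the map $\pi_1(X-V)\to\pi_1(\Sigma-V)$ is onto. So $\eta\mapsto\tilde\eta$ is injective, and in particular $\tilde\eta\neq0$. Let $X_\eta\to X$ be the connected unramified double covering given by $\tilde\eta$, with involution $\iota$.

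The numbers of vertices of angle $2\pi$ are doubled. So again every affine map of $X_\eta$ lies over the linear map of some $A\in\Gamma(2)$, and the deck group $D$ of $X_\eta\to E_2$ is normal in the affine group. The orbits of $D$ on a generic fibre are unions of orbits of $\iota$, and they induce a $G$-invariant partition of $V$. Since $G$ is primitive, either $D=\langle\iota\rangle$ or $D$ is transitive. In the second case the covering is normal, so over each $p_i$ either all points or none are ramified. This contradicts \eqref{star}. Thus $D=\langle\iota\rangle$. The same argument shows that $X\to E_2$ has trivial deck group.

Every affine map of $X_\eta$ therefore descends to a map $\varphi_A\times A$ of $X$. Such a map lifts to $X_\eta$ exactly if it fixes $\tilde\eta$, that is, if $\varphi_A$ fixes $\eta$.

\pt{3} The classes belonging to a given $M$ form a coset of $H^1(\Sigma;\FF_2)$. On this subspace $\varphi_A$ acts trivially, being isotopic to the identity. So the stabilizer of $M$ acts on the coset by translations, and its orbits have size $2^j$. In genus $0$ the coset is a single class.
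\end{proof}

Both origamis can be constructed from $a,b,c,M$ in polynomial time. The monodromy of $X$ is given by fixed words in $a,b,c$, and $\eta$ is found by linear algebra over $\FF_2$.

Let $\orb$ be the orbit of $M$ in case 1, or of $\eta$ in case 2. The Veech curve is the covering of the thrice punctured sphere $\HH/\Gamma(2)$ with fibre $\orb$. If $z_i$ is the number of cycles of $\gamma_i$ on $\orb$, then
\begin{equation}\label{euler}
N=6|\orb|,\qquad \hat v=z_1+z_2+z_3,\qquad 2\hat g-2=|\orb|-\hat v.
\end{equation}
In particular $\hat g$ and $\hat v$ determine each other once $|\orb|$ is known.

\subsection{Cusps and moments}\label{moments}

Let $m\ge3$, $\lambda_1=1$ and $\lambda_2,\dots,\lambda_m\ge3$, and put $n=\sum\lambda_i$. Let $a$ have cycles of lengths $\lambda_1,\dots,\lambda_m$. Let $b$ be an $m$-cycle through one point of each cycle of $a$. Then $c=(ab)^{-1}$ is an $n$-cycle.

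\begin{lem}\label{family}
These permutations satisfy \eqref{star}, the surface $\Sigma$ has genus $0$, and $G$ contains the alternating group.
\end{lem}

\begin{proof}
The four numbers in \eqref{star} are $n$, $1$, $n-m$, $0$, and $\fix(b)=n-m\ge4$. The total ramification is $(n-m)+(m-1)+(n-1)=2n-2$, so the genus is $0$.

Let $v_0$ be the fixed point of $a$. A block containing $v_0$ is $a$-invariant. If it has a second point, it contains a whole further cycle of $a$, hence a fixed point of $b$. It is then $b$-invariant and equals $V$. So $G$ is primitive. The supports of $b$ and $aba^{-1}$ meet only in $v_0$, so their commutator is a $3$-cycle. By Jordan's theorem, a primitive group with a $3$-cycle contains the alternating group.
\end{proof}

For even $\ell$ with $2\le\ell\le n$, Proposition \ref{construction} now gives an unmarked origami $O(\lambda;\ell)$ with $8n$ squares for which $\orb$ is the set of all $\ell$-subsets of $V$.

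For a finite list $\Lambda$ of positive integers, let $\|\Lambda\|$ be its sum and put
\[F_\Lambda(t)=\sum_{\lambda\in\Lambda,\ \lambda\mid t}\lambda\qquad(t\in\ZZ).\]
We write $\EE$ for the mean of a periodic function of $t$, and regard $t$ as uniformly distributed modulo a common period.

\begin{lem}\label{moment}
Let $\ell$ be even, and suppose that no entry of $\Lambda$ has a prime factor $\le\ell$. Put $n_0=1+(\ell+2)\|\Lambda\|$. Given an oracle for $\hat g$ or for $\hat v$, the moments $\EE F_\Lambda^j$ with $j\le\ell$ can be computed in time polynomial in $\ell$ and $n_0$. The oracle is called $O(\ell^2)$ times, on unmarked origamis with $d\le8n_0$ and $N\le6n_0^\ell$.
\end{lem}

\begin{proof}
Entries equal to $1$ only add a constant to $F=F_\Lambda$. So we may assume that there are none and that $\Lambda$ is nonempty. Let $j$ be even with $2\le j\le\ell$, and let $2\le\kappa\le j+2$. Let $\lambda$ consist of $1$ and of $\kappa$ copies of $\Lambda$, and call the oracle on $O(\lambda;j)$. Since $|\orb|=\binom nj$, we learn $z_1+z_2+z_3$ from \eqref{euler}.

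By Burnside's lemma, the number of cycles of a permutation on $\orb$ is the mean number of $j$-subsets invariant under its powers. As $b$ and $c$ have order at most $n$, this gives $z_2$ and $z_3$ in polynomial time. The permutation $a^t$ has $1+\kappa F(t)$ fixed points, and its other cycles are longer than $\ell$. So we obtain
\[z_1=\EE\binom{1+\kappa F}{j}.\]
This is a polynomial in $\kappa$ of degree at most $j$, which we interpolate. Its coefficients of $\kappa^j$ and $\kappa^{j-1}$ are $\EE F^j/j!$ and $\frac12j(3-j)\,\EE F^{j-1}/j!$. Since $j\ne3$, both moments are determined.
\end{proof}

\subsection{Counting problems and graph isomorphism}

\begin{proof}[Proof of Theorem \ref{lower}, parts 1 and 2]\hspace*{\fill}
\pt{1} Counting the independent sets of a graph is \#P-complete (\cite{pb}). Take a graph with $v$ vertices, where we may assume that $v$ is large. Let $i_j$ be the number of its independent sets of size $j$. Put $\ell=2v^3$ and let $q$ be one of the first $v+1$ primes above $\ell$. These have polynomial size, and their product exceeds $2^v$. So it suffices to find each $i_j$ modulo $q$.

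By Chebyshev's estimate, the number of primes up to $q^3$ is at least a constant times $q^3/\log q$. At most $q+q^2$ of them are $\le q$ or congruent to $1$ modulo $q$. Hence there are distinct primes $p_u\in(q,q^3]$, one for each vertex $u$, which all lie in one residue class $\xi\ne0,1$ modulo $q$.

We form $\Lambda$ as follows. For each vertex $u$ take $\kappa$ copies of $p_u$, where $0<\kappa<q$ and $\kappa p_u\equiv1\bmod q$. For each edge $uw$ take $\kappa$ copies of $p_up_w$, where $0<\kappa<q$ and $\kappa p_up_w\equiv v+1\bmod q$. Then $\|\Lambda\|$ is polynomial in $v$. Let $J(t)=\{u:p_u\mid t\}$. We have
\[F_\Lambda(t)\equiv H(t):=|J(t)|+(v+1)\cdot\#\{\text{edges inside }J(t)\}\pmod q.\]
Here $0\le H(t)\le\ell$. For $j\le v$ we have $H(t)=j$ exactly if $J(t)$ is independent of size $j$.

Let $h_j$ be the polynomial of degree $\ell$ that is $1$ at $j$ and $0$ at the other points of $\{0,\dots,\ell\}$. Its denominators are prime to $q$, and so is the period $\prod p_u$. The events $p_u\mid t$ are independent, with probabilities $1/p_u$. Thus, in the localization of $\ZZ$ at $q$,
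\[\EE\,h_j(F_\Lambda)\equiv\EE\,h_j(H)\equiv i_j\,\xi^{-v}(\xi-1)^{v-j}\pmod q.\]
Lemma \ref{moment} gives the left side, and the factor of $i_j$ is invertible.

\pt{2} Take a graph $K$ with an even number $v\ge10$ of vertices and an even, positive number of edges. Apply Lemma \ref{family} to its vertex set with $\lambda=(1,4,v-5)$. The permutation $a$ is odd, so we get the full symmetric group. Now let $a,b,c$ act on the set $V$ of unordered pairs of vertices. This action is primitive. It satisfies \eqref{star}, the four numbers being $\binom v2$, $2$, $\binom{v-3}2$, $0$. Let $M$ be the edge set of $K$. By Proposition \ref{construction}, the origami $X_\eta$ has
\[N=6\cdot2^j\cdot v!/|\Aut K|.\]
So $N$ determines the odd part of $|\Aut K|$.

We finish with a variant of Mathon's reduction \cite{ma}. It suffices to compare connected graphs $K_1,K_2$ with at least five vertices. Apply the above to the disjoint unions $2K_1$, $2K_2$ and $4K_1+2K_2$. We have $|\Aut(2K_i)|=2|\Aut K_i|^2$. The quotient
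\[|\Aut(4K_1+2K_2)|\big/\big(|\Aut K_1|^4\,|\Aut K_2|^2\big)\]
is $720$ if $K_1\cong K_2$ and $48$ otherwise. These two numbers have different odd parts.
\end{proof}

\subsection{The exponent of $N$}\label{exptime}

In this section $\ell$ is a large constant. Implied constants may depend on $\ell$, but the exponents of polynomial running times do not.

\begin{proof}[Proof of Theorem \ref{lower}, parts 3 and 4]\hspace*{\fill}
\pt{3} Let $\ell$ be even. Split the $\mu$ clauses of a 3-SAT formula into $\ell$ groups of at most $\lceil\mu/\ell\rceil$ clauses. The set $W_i$ of variables in group $i$ has at most $w=3\lceil\mu/\ell\rceil$ elements. For $i\ne j$ let $W_{ij}$ consist of the variables which occur in groups $i$ and $j$ and in no group between them. Then $\sum_j|W_{ij}|\le2w$. Assignments on the sets $W_i$ fit together exactly if they agree on all $W_{ij}$.

Choose distinct primes $p(ij,\theta)>\ell$, one for each unordered pair $ij$ and each assignment $\theta$ on $W_{ij}$. If the smallest primes go to the smallest sets $W_{ij}$, then $p(ij,\theta)=O(4^{|W_{ij}|})$. For a prime $p$ let $\chi_p(t)$ be $p-1$ if $p\mid t$, and $-1$ otherwise. These functions are independent, with $\EE\chi_p=0$ and $\EE\chi_p^2=p-1$. Put
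\[F_i=\sum_\theta\ \prod_{j\ne i}\chi_{p(ij,\,\theta|W_{ij})},\]
where $\theta$ runs through the assignments on $W_i$ which satisfy group $i$. In the expansion of $F_1\cdots F_\ell$, the term of $(\theta_1,\dots,\theta_\ell)$ has positive mean if these assignments fit together, and mean zero otherwise. So the formula is satisfiable exactly if $\EE(F_1\cdots F_\ell)>0$.

Since $\chi_p=F_{(p)}-1$, multiplying out writes $F_i$ as a difference of two functions $F_\Lambda$ with $\|\Lambda\|=O(2^w4^{2w})=O(2^{15\mu/\ell})$. A sum of such functions is again one. By multilinearity and the identity
\[\ell!\,y_1\cdots y_\ell=\sum_{J\subseteq\{1,\dots,\ell\}}(-1)^{\ell-|J|}\Big(\sum_{i\in J}y_i\Big)^\ell,\]
the number $\EE(F_1\cdots F_\ell)$ is an explicit combination of $O(1)$ moments $\EE F_\Lambda^\ell$ with the same bound on $\|\Lambda\|$. Lemma \ref{moment} computes these from $O(1)$ origamis with $d=O(2^{15\mu/\ell})$ and $N=O(2^{15\mu})$.

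An algorithm with running time $N^\varepsilon d^{O(1)}$ would therefore decide the formula in time $O(2^{15\mu(\varepsilon+C/\ell)})$, with $C$ independent of $\ell$. For $\varepsilon=\delta/30$ and large $\ell$ this contradicts ETH.

\pt{4} Take an $r$-SAT formula with $\nu$ variables, where $2\le r<\ell$. Split the variables into $\ell$ groups of size at most $\lceil\nu/\ell\rceil$. Let $Q$ be the set of pairs consisting of a group and an assignment on it.

Put $m=\ell!+1$, and let $m'$ be the least integer above $m+|Q|+r$ that is congruent to $1$ modulo $\ell!$. On a set $W$ of size $m+m'-1=O(2^{\nu/\ell})$ choose an $m$-cycle $a_0$ and an $m'$-cycle $b_0$ whose supports share one point. Then $c_0=(a_0b_0)^{-1}$ is a cycle through all of $W$. The commutator of $a_0$ and $b_0$ is a $3$-cycle, and the supports of its conjugates under powers of $a_0$ and $b_0$ connect $W$. So $a_0$ and $b_0$ generate the alternating group. The three cycle lengths have no prime factor $\le\ell$. In particular they are odd, and a power of $a_0$, $b_0$ or $c_0$ that preserves a set of at most $\ell$ points fixes it pointwise. Embed $Q$ in the fixed point set of $a_0$, and let $R_0$ be a set of $r$ further fixed points.

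Let $V_0$ be the set of $r$-subsets of $W$, and $\Sigma_0\to P$ the covering given by $a_0,b_0,c_0$ on $V_0$. Call $R\in V_0$ \emph{good} if $R\subseteq Q$, its elements belong to different groups, and together they falsify no clause. Otherwise call it \emph{bad}. The $\ell$-subsets of $W$ without bad subsets correspond to the satisfying assignments. Let $u$ be their number. The bad sets form a union of cycles of $a_0$. If the number of these cycles is odd, we declare $R_0$ good. This does not change $u$, since any $\ell$-set containing $R_0$ has another $r$-subset meeting $R_0$.

There is now a connected double covering $\Sigma\to\Sigma_0$ branched exactly at the points over $p_1$ that belong to bad cycles, and it is found by linear algebra. Let $V$ and $a,b,c$ be the fibre and the monodromy of $\Sigma\to P$. Then
\[\fix(a^2)=2\tbinom{m'-1}r,\qquad\fix(b^2)=\fix(b)=2\tbinom{m-1}r,\qquad\fix(c^2)=0,\]
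so \eqref{star} holds. Fix an $\ell$-subset of $W$, and let $M\subseteq V$ consist of one point above each of its $r$-subsets. We use the marked origami of Proposition \ref{construction}(1).

The orbit $\orb=G\cdot M$ maps equivariantly onto the set of $\ell$-subsets of $W$, with fibres of a common size $\omega\le2^{|M|}=O(1)$. Hence
\[d=O(2^{r\nu/\ell}),\qquad N=O(2^\nu).\]
We can compute $|\orb|$, and with it $\omega$, in time polynomial in $d$. Indeed, the Schreier--Sims algorithm (\cite{se}) gives the orders of $G$ and of the pointwise stabilizer of $M$, and it decides which of the $O(1)$ permutations of $M$ are induced by $G$.

Let an $\ell$-set $U$ have period $e$ under $a_0$. Then $e$ is odd and $a_0^e$ fixes $U$ pointwise. So $a^e$ swaps the two points above an $r$-subset of $U$ exactly if that subset is bad. The elements of $\orb$ above $U$ thus have period $2e$ if $U$ has a bad subset, and period $e=1$ otherwise. For $b$ and $c$ the periods are those of $U$, as $\Sigma\to\Sigma_0$ is unbranched over $p_2$ and $p_3$. Let $z_1^0,z_2^0,z_3^0$ be the numbers of cycles of $a_0,b_0,c_0$ on the $\ell$-subsets of $W$. Burnside's lemma gives them in polynomial time, and
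\[\hat v=\omega\Big(\frac{z_1^0+u}2+z_2^0+z_3^0\Big).\]
By \eqref{euler}, each of $\hat v$ and $\hat g$ therefore determines $u$.

An algorithm with running time $N^{1-\varepsilon}d^{O(1)}$, where $0<\varepsilon<1$, would decide the formula in time $O(2^{(1-\varepsilon+Cr/\ell)\nu})$, with $C$ independent of $r$ and $\ell$. For every $r$ we can choose $\ell$ so that this is $O(2^{(1-\varepsilon/2)\nu})$. This contradicts SETH.
\end{proof}

\section{Some examples}

\subsection{The origamis $O(\lambda;\ell)$}

The following values come from \eqref{euler} and Burnside's lemma. Genus and cusps refer to the Veech curve.

\begin{center}
\begin{tabular}{l|c|c|c|c|c}
Origami&Squares&Index&$z_1,z_2,z_3$&Genus&Cusps\\\hline
$O(1,3,3;2)$&56&126&$7,11,3$&1&21\\
$O(1,3,3;4)$&56&210&$13,15,5$&2&33\\
$O(1,3,3;6)$&56&42&$3,5,1$&0&9\\
$O(1,5,7;2)$&104&468&$8,56,6$&5&70
\end{tabular}
\end{center}

For $\ell$ close to $n/2$, the index $6\binom n\ell$ is exponential in the number of squares.

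\subsection{Remarks}

For marked origamis, Theorems \ref{upper} and \ref{lower} show under SETH that the best exponent of $N$ for computing $\hat g$ or $\hat v$ is exactly $1$. For unmarked origamis we only prove, under ETH, that it is positive and at most $1$. The proof of part 4 does not carry over. Replacing the marks by a double covering may multiply the index by the factor $2^j$ of Proposition \ref{construction}, and the surface $\Sigma$ used there has large genus.

Two further questions remain open. We do not know whether a deterministic algorithm can replace $k^{3/2}$ in Theorem \ref{upper} by $k^{1+o(1)}$, and we do not know whether computing the index is NP-hard.

\end{document}
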